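# A short proof that topologically slice knots contain $\mathbb Z_2^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedden, Kim and Livingston proved that topologically slice knots generate a subgroup $\mathbb Z_2^\infty$ of the smooth concordance group, even modulo knots of determinant one. We give a short proof. Their Floer-theoretic computation is replaced by an estimate of the largest correction term, obtained from a single 2-handle. In a final section, not needed for that proof, we show that the subgroup is a direct summand. This confirms their conjecture that such a summand exists.

## 1. Introduction

Let $\mathcal C$ be the smooth knot concordance group. Let $\mathcal C_{TS}$, $\mathcal C_\Delta$ and $\mathcal C_1$ be the subgroups of classes represented by topologically slice knots, by knots of Alexander polynomial one, and by knots of determinant one. Clearly $\mathcal C_\Delta\subset\mathcal C_1$, and $\mathcal C_\Delta\subset\mathcal C_{TS}$ by Freedman's theorem [FQ]. Write $U$ for the unknot, $J^r$ for the reverse of a knot $J$, $-J$ for its reversed mirror image, and $g(J)$ for its genus.

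Following [HKL], let $K_{J,n}$ be the boundary of a plumbing of two annuli with cores $J$ and $-J$ and framings $n$ and $-n$. Section 3 gives the precise definition. Fix a topologically slice knot $J$ with Ozsváth–Szabó invariant $\tau(J)>0$, and put
$$K_n=K_{J,n}\,\#\,K_{U,n}.$$
For example, $J$ can be the positive untwisted Whitehead double $D$ of the right-handed trefoil. It has Alexander polynomial one and $\tau(D)=g(D)=1$ [Li, He]. Any positive multiple of $D$ also works.

**Theorem 1.** *Let $n_1,n_2,\dots$ be integers greater than $8g(J)$ such that the numbers $4n_i^2+1$ are pairwise coprime. Then each $K_{n_i}$ is topologically slice and has order two in $\mathcal C$, and no nonempty sum of distinct $K_{n_i}$ lies in $\mathcal C_1$. Hence these knots generate a copy of $\mathbb Z_2^\infty$ in $\mathcal C_{TS}$, in $\mathcal C_{TS}/\mathcal C_\Delta$, and in $\mathcal C/\mathcal C_1$.*

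Such sequences exist: take $n_{i+1}=\prod_{j\le i}(4n_j^2+1)$. The case $J=D$ therefore gives Theorems 1, 2 and 3 of [HKL], together with their determinant-one strengthening.

**Previous work.** To my knowledge, [HKL] contains the only earlier proof. It computes a correction term of the double branched cover of $K_{kD,n}$ exactly. The computation uses:

- a refiltering theorem for the knot Floer complex of a meridian in a surgered manifold;
- a collapse theorem for the mapping cone of a rationally null-homologous knot;
- the complexes $CFK^\infty(kD)$, up to acyclic summands.

Iwaniec's theorem on almost-prime values of quadratic polynomials then limits the number of metabolizers, and $k$ is chosen by a pigeonhole argument. Chen [Ch] later studied these knots in the bipolar filtration.

**What is new.** The knots and the slicing obstruction are those of [HKL], but none of the steps just listed is needed. One 2-handle unlinks the surgery diagram of the double branched cover. This shows that the largest correction term drops when $U$ is replaced by $J$ (Lemma 4). The irrationality of $\sqrt{4n^2+1}$ then handles all metabolizers at once. From knot Floer homology we use only $\tau$ and the standard formula for large integer surgery on a knot in $S^3$.

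Hedden, Kim and Livingston also conjectured that $\mathcal C_{TS}$ has a *summand* isomorphic to $\mathbb Z_2^\infty$. I know of no earlier proof of this. It follows from the same estimate and some finite Fourier analysis.

**Theorem 2.** *The knots $K_n$, for all $n>8g(J)$, form a basis of a subgroup $\mathcal S\cong\mathbb Z_2^\infty$ of $\mathcal C_{TS}$. There is a retraction $\mathcal C\to\mathcal S$ that vanishes on $\mathcal C_1$. In particular, $\mathcal S$ is a direct summand of $\mathcal C$, of $\mathcal C_{TS}$, and of $\mathcal C_{TS}/\mathcal C_\Delta$.*

**Credit for methods.** Definite cobordisms built from crossing changes are used by Cochran and Gompf [CoG], and the largest correction term is used by Owens and Strle [OwS]. Meier [Me] compares related branched covers with surgeries on knots by means of the exact triangle. The reduction in Section 5 is the usual one from Witt theory; compare the reduced representatives for lens spaces in [ACP]. Fourier transforms of functions on $\mathrm{Spin}^c$ structures are familiar from Reidemeister torsion [Ni].

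## 2. Standard facts

We use the following facts about the correction terms $d(Y,\mathfrak s)$ of rational homology spheres. None of them depends on [HKL]. We write $\max d(Y)$ and $\min d(Y)$ for the extreme values over all $\mathfrak s\in\mathrm{Spin}^c(Y)$.

**(A) Formal properties** [OS1, §4 and Theorem 9.6]. The invariant $d$ is additive under connected sum and changes sign with the orientation. If $W$ is a negative definite 2-handle cobordism from $Y_0$ to $Y_1$ and $\mathfrak t\in \mathrm{Spin}^c(W)$, then
$$d(Y_1,\mathfrak t|_{Y_1})\ \ge\ d(Y_0,\mathfrak t|_{Y_0})+\tfrac14\big(c_1(\mathfrak t)^2+b_2(W)\big).$$

**(B) Lens spaces** [OS1, §4.1, Proposition 4.8]. For coprime $p>q>0$ there is an affine identification of $\mathrm{Spin}^c(S^3_{p/q}(U))$ with $\mathbb Z/p$ under which the correction terms satisfy
$$\delta(p,q,i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-\delta(q,\ p\bmod q,\ i\bmod q)\qquad(0\le i<p+q),$$
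with $\delta(1,0,0)=0$.

**(C) Integer surgery** ([OS3, Ra]; in this form, [NW, Proposition 1.6] and [HW, §2]). For a knot $A\subset S^3$ there are integers $V_0,V_1,\dots$ such that, for $p>0$, the set of correction terms of $S^3_p(A)$ is
$$\Big\{\frac{(p-2i)^2}{4p}-\frac14-2V_i\ :\ 0\le i\le p/2\Big\}.$$
They satisfy $0\le V_i\le\max\{g(A)-i,0\}$, and $V_0\ge1$ if $\tau(A)>0$. The invariant $\tau$ is additive and unchanged by reversal [OS2].

**(D) The slicing obstruction** ([CaG, OS1]; see [JN, GRS]). Let $\Sigma(K)$ be the double branched cover of a knot $K$. The group $G_K=H^2(\Sigma(K))$ has odd order $\det K$ and carries the nonsingular linking form $\lambda_K$. The bijection $c_1\colon\mathrm{Spin}^c(\Sigma(K))\to G_K$ turns the correction terms into a function $d_K\colon G_K\to\mathbb Q$. A *metabolizer* is a subgroup $\Lambda$ with $\Lambda=\Lambda^\perp$. If $K$ is smoothly slice, then $d_K$ vanishes on some metabolizer of $G_K$.

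## 3. The knots

Let $\iota(v)=-v$. This is an orientation-reversing involution of $S^3=\mathbb R^3\cup\{\infty\}$. Regard the disk $Q=\{z=0,\ y\ge0\}\cup\{\infty\}$ as a square whose corners are the points $-1,0,1,\infty$ of the $x$-axis.

Attach a band $B$, lying in the upper half-space, to the opposite sides $[-\infty,-1]$ and $[0,1]$ of $Q$. Choose it so that $Q\cup B$ is an annulus with core $J$ and framing $n$. The band $\iota B$ lies in the lower half-space and is attached to the other two sides. Thus $Q\cup B\cup\iota B$ is a plumbing of two annuli with mirror-image cores and framings $n$ and $-n$. Its boundary is $K_{J,n}$.

This knot consists of the free edges of $B$ and $\iota B$, so $\iota$ preserves it. Since $\iota$ has exactly two fixed points on the knot, it reverses the knot's orientation. Hence $K_{J,n}=-K_{J,n}$. The same holds for $K_{U,n}$, so $2K_n=0$ in $\mathcal C$.

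Tying the two bands into knots exhibits $K_{J,n}$ as the result of two satellite operations on $K_{U,n}$, both with topologically slice companions. So $K_{J,n}$ is topologically concordant to $K_{U,n}=-K_{U,n}$, and $K_n$ is topologically slice.

From now on assume $n>8g(J)$, and put
$$m=2n\ge18,\qquad N=m^2+1,\qquad A=J\#J^r,\qquad M=\Sigma(K_{J,n}),\qquad L=\Sigma(K_{U,n}).$$
By the Akbulut–Kirby description of double branched covers [AK], $M$ is surgery on a Hopf link with local knots tied in its components. One component is tied in $A$ and has framing $m$. The other is tied in $-A$ and has framing $-m$. In the unknotted case this gives $L=S^3_{N/m}(U)$.

Write $G_M,d_M$ and $G_L,d_L$ for the groups and functions of (D). Both groups have order $N$. Since both knots are negative amphichiral,
$$d_M(0)=d_L(0)=0,\quad\text{and the sets of values of $d_M$ and $d_L$ are symmetric about $0$.}\tag{1}$$

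## 4. Proof of Theorem 1

**Lemma 3.** *We have $\max d(L)>\frac m4-\frac12$, and $d_L$ vanishes only at $0\in G_L$.*

*Proof.* Apply (B) twice. With $j=i\bmod m$, the correction terms of $L$ are
$$\delta(i)=\frac1{4m}\left(\frac{(2i-m^2-m)^2}{N}-(2j-m)^2\right)\qquad(0\le i<N+m).\tag{2}$$
In particular $\delta(m/2)=\frac{m^3}{4N}>\frac m4-\frac12$.

Since $N$ is not a square, $\delta(i)=0$ forces $2i=m^2+m$. So $d_L$ has at most one zero. By (1), that zero is $0\in G_L$. ∎

**Lemma 4.** *We have $\max d(M)<\frac m4-\frac12$.*

*Proof.* Draw the Hopf link as the closure of the 2-braid with one left-handed full twist. Let $W$ be the cobordism obtained by attaching a $(-1)$-framed 2-handle to $M\times[0,1]$ along the braid axis. Blowing down the axis cancels the twist and raises both framings by one. The link becomes split, so $W$ is a cobordism from $M$ to
$$Y=S^3_{m+1}(A)\ \#\ -S^3_{m-1}(A).$$

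*Step 1: comparing $M$ with $Y$.* Let $X$ be the 2-handlebody bounded by $M$ that is given by the surgery diagram. In the basis $h_1,h_2,h_3$ given by the three handles, the intersection form of $X\cup W$ is
$$\begin{pmatrix} m&-1&1\\ -1&-m&1\\ 1&1&-1\end{pmatrix}.$$
The space $H_2(W;\mathbb Q)$ is the orthogonal complement of $h_1$ and $h_2$. It is spanned by
$$w=h_3-\frac{(m-1)h_1-(m+1)h_2}{m^2+1},\qquad\text{and}\qquad w\cdot w=-\frac{m^2-1}{m^2+1}.$$
Thus $W$ is negative definite.

Given $\mathfrak s\in\mathrm{Spin}^c(M)$, extend it over $X$, and then to a structure $\mathfrak t$ on $X\cup W$. In the second extension, $\langle c_1(\mathfrak t),h_3\rangle$ can be any odd integer. Choose it so that $|\langle c_1(\mathfrak t),w\rangle|\le1$. Then
$$c_1(\mathfrak t|_W)^2=\frac{\langle c_1(\mathfrak t),w\rangle^2}{w\cdot w}\ \ge\ -\frac{m^2+1}{m^2-1}.$$
By (A),
$$d(M,\mathfrak s)\ \le\ \max d(S^3_{m+1}(A))-\min d(S^3_{m-1}(A))+\frac1{2(m^2-1)}.\tag{3}$$

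*Step 2: the two surgeries.* Apply (C) with $p=m+1$. Since $\tau(A)=2\tau(J)>0$, we have $V_0\geq1$, so the term with $i=0$ is at most $\frac m4-2$. Every other term is at most $\frac{(p-2)^2}{4p}-\frac14$. Hence
$$\max d(S^3_{m+1}(A))\le \frac m4-1+\frac1{m+1}.$$

Now apply (C) with $p=m-1$. Put $g=g(A)=2g(J)$, so that $p\ge8g$. If $i\ge g$, then $V_i=0$. If $i<g$, then
$$\frac{(p-2i)^2}{4p}\ge\frac p4-i\ge2g-i\ge2V_i.$$
Hence $\min d(S^3_{m-1}(A))\ge-\frac14$.

Substituting both bounds in (3) gives
$$d(M,\mathfrak s)\le\frac m4-\frac34+\frac1{m+1}+\frac1{2(m^2-1)}<\frac m4-\frac12.\qquad∎$$

**Proposition 5.** *If $R$ is a knot whose determinant is prime to $N$, then $K_n\#R$ is not smoothly slice.*

*Proof.* Suppose it is slice. By (D), the function $d_M(x)+d_L(y)+d_R(z)$ vanishes on a metabolizer of $(G_M\oplus G_L)\oplus G_R$. In particular $d_R(0)=0$, by (1). The two summands have coprime orders, so the metabolizer splits as a sum of metabolizers of each. We obtain a metabolizer $\Lambda\subset G_M\oplus G_L$ with
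$$d_M(x)=-d_L(y)\qquad\text{for all }(x,y)\in\Lambda.$$

The projection $\Lambda\to G_L$ is onto. Indeed, suppose $y\in G_L$ is orthogonal to its image. Then $(0,y)\in\Lambda^\perp=\Lambda$, so $d_L(y)=-d_M(0)=0$, and $y=0$ by Lemma 3.

Thus every value of $-d_L$ is a value of $d_M$. By (1), $\max d(M)\ge\max d(L)$. This contradicts Lemmas 3 and 4. ∎

*Proof of Theorem 1.* By Section 3, each $K_{n_i}$ is topologically slice and has order at most two. Suppose that a nonempty sum of distinct $K_{n_i}$ is concordant to a knot $P$ of determinant one. Let $K_n$ be one of the summands, and let $R$ be the sum of $-P$ and the remaining summands. Then $K_n\#R$ is slice. Since $\det K_{n_i}=(4n_i^2+1)^2$, the determinant of $R$ is prime to $4n^2+1$. This contradicts Proposition 5. ∎

This completes the proof of the Hedden–Kim–Livingston theorem.

## 5. The subgroup is a summand

To prove Theorem 2, we extract homomorphisms $\mathcal C\to\mathbb Z_2$ from (D) by pure algebra.

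### Reduced triples

A *triple* $T=(G,\lambda,f)$ consists of a finite abelian group $G$, a nonsingular symmetric bilinear form $\lambda\colon G\times G\to\mathbb Q/\mathbb Z$, and a function $f\colon G\to\mathbb Q$. The sum of two triples is the orthogonal sum, with function $f(x)+f'(x')$. Put $-T=(G,-\lambda,-f)$. Call $T$ *null* if $f$ vanishes on a metabolizer.

A knot $K$ determines the triple $T_K=(G_K,\lambda_K,d_K)$. By (A) and (D), this assignment respects sums and negatives, and slice knots give null triples.

Suppose that a subgroup $H$ satisfies $H\subset H^\perp$, and that $f(x+h)=f(x)$ for all $x\in H^\perp$ and $h\in H$. Then $H^\perp/H$ inherits the structure of a triple, which we call a *reduction* of $T$. Call $T$ *reduced* if $H=0$ is the only such subgroup. A *reduced model* of $T$ is any reduced triple obtained from $T$ by successive reductions. Reduced models exist, because reducing by a nonzero $H$ decreases $|G|$.

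**Lemma 6.** *Suppose that the function of $T_1\oplus\dots\oplus T_r$ vanishes on a metabolizer $\Lambda$.*

*(a) The sum remains null if one $T_i$ is replaced by a reduction.*

*(b) If $T_i$ is reduced, then $\Lambda\cap G_i=0$.*

*Proof.* (a) Let $H\subset G_i$ define the reduction, and take orthogonal complements in the whole sum. Then
$$\big((\Lambda\cap H^\perp)+H\big)^\perp=(\Lambda+H)\cap H^\perp=(\Lambda\cap H^\perp)+H.$$
So the image of $\Lambda\cap H^\perp$ in $H^\perp/H$ is a metabolizer. The induced function vanishes on it.

(b) Put $H=\Lambda\cap G_i$, and now take complements in $G_i$. Clearly $H\subset H^\perp$. The projection of $\Lambda$ to $G_i$ has orthogonal complement $H$, so it equals $H^\perp$. Given $x\in H^\perp$ and $h\in H$, lift $x$ to $\tilde x\in\Lambda$. The total function vanishes at both $\tilde x$ and $\tilde x+h$, so $f_i(x+h)=f_i(x)$. Since $T_i$ is reduced, $H=0$. ∎

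### A parity invariant

For $a\in G$ put $\chi_a(x)=\exp\big(2\pi\sqrt{-1}\,\lambda(a,x)\big)$. These are all the characters of $G$, so there is a unique expansion
$$f=\sum_{a\in G}\hat f(a)\chi_a.$$

Fix an integer $N>1$ and a vector $\phi=(\phi_1,\dots,\phi_{N-1})\in\mathbb C^{N-1}$ with $\phi_1\ne0$. A *$\phi$-subgroup* of $T$ is a cyclic subgroup of order $N$ that has a generator $a$ with the following two properties:

- $\lambda(a,a)$ has order $N$ in $\mathbb Q/\mathbb Z$;
- $\big(\hat f(a),\hat f(2a),\dots,\hat f((N-1)a)\big)=\pm\phi$.

Let $c_\phi(T)$ be the number of $\phi$-subgroups. Passing to $-T$ replaces $\hat f(a)$ by $-\hat f(-a)$, so $c_\phi(-T)=c_\phi(T)$.

**Lemma 7.** *If $T_1,\dots,T_r$ are reduced and their sum is null, then $\sum_i c_\phi(T_i)$ is even.*

*Proof.* Let $\Lambda$ be a metabolizer on which the total function vanishes, and let $\lambda$ be the total form. The characters $\chi_a$ and $\chi_b$ agree on $\Lambda$ exactly when $a-b\in\Lambda$. Linear independence of the characters of $\Lambda$ therefore gives
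$$\sum_i\ \sum_{a\in E\cap G_i}\hat f_i(a)=0\qquad\text{for every coset $E$ of $\Lambda$.}\tag{4}$$
By Lemma 6(b), each $E\cap G_i$ has at most one element.

We pair off the $\phi$-subgroups. Let $C\subset G_i$ be one, with generator $a$ as in the definition. Since $\hat f_i(a)\ne0$, equation (4) gives $j\ne i$ and $b\in G_j$ with $a-b\in\Lambda$. Then $Nb\in\Lambda\cap G_j=0$ and $\lambda(b,b)=-\lambda(a,a)$. So both $b$ and $\lambda(b,b)$ have order $N$.

Let $0<k<N$. The coset $ka+\Lambda$ contains $ka$ and $kb$. It contains no element $c\in G_l$ with $l\ne i,j$, since otherwise
$$0=\lambda(ka-c,\ a-b)=k\lambda(a,a)\ne0.$$
Thus (4) gives $\hat f_j(kb)=-\hat f_i(ka)$, and $C'=\langle b\rangle$ is a $\phi$-subgroup of $T_j$.

We have also shown that the cosets of the nonzero elements of $C$ meet $\bigcup_lG_l$ exactly in the nonzero elements of $C$ and $C'$. So $C'$ depends only on $C$, and $C''=C$. Hence $C\mapsto C'$ is an involution without fixed points. ∎

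Suppose that $K\#K'$ is concordant to $K''$. Let $T,T',T''$ be any reduced models of $T_K,T_{K'},T_{K''}$. By Lemma 6(a), $T\oplus T'\oplus-T''$ is null. By Lemma 7,
$$c_\phi(T)+c_\phi(T')\equiv c_\phi(T'')\pmod2.$$
The case $K'=U$ shows that $\nu_\phi(K):=c_\phi(T)\bmod2$ depends only on the concordance class of $K$. The general case shows that
$$\nu_\phi\colon\mathcal C\to\mathbb Z_2$$
is a homomorphism. It vanishes on every knot of determinant less than $N$, because a reduced model of such a knot has no subgroup of order $N$.

### Proof of Theorem 2

Fix $n>8g(J)$ and use the notation of Section 3. Choose a generator $a$ of the cyclic group $G_L$, and put $\phi_k=\hat d_L(ka)$.

We first check that $\phi_1\neq0$. By (2), $\delta(i+m)-\delta(i)=(2i-m^2)/N$ for $0\le i<N$. So for every $N$th root of unity $\zeta\ne1$,
$$(\zeta^{-m}-1)\sum_{i=0}^{N-1}\delta(i)\zeta^i=\frac2N\sum_{i=0}^{N-1}i\zeta^i=\frac2{\zeta-1}\ne0.$$
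The label $i$ and the Chern class are related by an affine isomorphism $\mathbb Z/N\cong G_L$. Hence every $\phi_k$ is nonzero, and $\nu_n:=\nu_\phi$ is defined.

*Claim 1: $\nu_n(K_{U,n})=1$.* The function $d_L$ vanishes on any subgroup $H$ that defines a reduction. By Lemma 3, the triple of $L$ is therefore reduced. Its only subgroup of order $N$ is $G_L$, which is a $\phi$-subgroup.

*Claim 2: $\nu_n(K_{J,n})=0$.* Suppose that a reduced model of the triple of $M$ has a $\phi$-subgroup. Since $|G_M|=N$, the model is the triple of $M$ itself, and the subgroup is all of $G_M$. Put $\Phi(\zeta)=\sum_{k=1}^{N-1}\phi_k\zeta^k$. For some sign $\epsilon$, the sets of values of $d_L$ and $d_M$ are then
$$\{\hat d_L(0)+\Phi(\zeta):\zeta^N=1\}\qquad\text{and}\qquad\{\hat d_M(0)+\epsilon\,\Phi(\zeta):\zeta^N=1\}.$$
These sets have the same diameter. By (1) they have the same maximum, contradicting Lemmas 3 and 4.

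The two claims give $\nu_n(K_n)=1$. By the determinant bound, $\nu_n$ vanishes on $\mathcal C_1$, and on $K_{J,n'}$ and $K_{U,n'}$ for $8g(J)<n'<n$. So a nonempty sum of distinct knots of our family, with largest index $n$, has $\nu_n=1$.

The $K_n$ are therefore linearly independent in the $\mathbb Z_2$-vector space $\mathcal V=\mathcal C/(2\mathcal C+\mathcal C_1)$. Since $2K_n=0$, they form a basis of a subgroup $\mathcal S\cong\mathbb Z_2^\infty$ of $\mathcal C_{TS}$, and $\mathcal S\to\mathcal V$ is injective. Choose a linear left inverse $\mathcal V\to\mathcal S$. The composite $\mathcal C\to\mathcal V\to\mathcal S$ is the required retraction. ∎
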